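\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Exact Realization of Metric Spaces\\ with Polynomially Many Convex Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Obstacles in $\Reals^3$ induce a shortest-path metric on the space they leave free. Kisfaludi-Bak and Theocharous showed that every $n$-point metric of spread $\Phi$ embeds with distortion $1+\eps$ among $O(n^{17}\Phi^5/\eps^5)$ pairwise disjoint convex obstacles, and they asked whether exact realization is possible.

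We remove both the distortion and the dependence on the spread: every $n$-point metric space embeds \emph{isometrically} among $O(n^{13})$ pairwise disjoint open tetrahedra. The same number of closed tetrahedra achieves distortion $1+\eps$ for every $\eps>0$. We also characterize the metrics that closed obstacles realize exactly. They are those in which, for every point $x$, the pairs that have $x$ between them form a bipartite graph, and $O(n^{13})$ disjoint simplices again suffice.

For congruent equilateral triangles we lower the earlier bound to $O(n^{7}\Phi^5/\eps^5)$. Finally, $\Omega(n^2)$ disjoint open or closed convex obstacles can be necessary for any fixed distortion below $2$.
\end{abstract}

\section{Introduction}

Shortest paths among obstacles are well understood in the plane, where the crossing of paths restricts the metrics that can occur. Much less is known in three dimensions. A basic question there is how much structure the metric retains when the obstacles are convex and disjoint.

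For a finite collection $\cT$ of bounded obstacles, let $\cF_\cT=\Reals^3\setminus\bigcup_{T\in\cT}T$ be the \emph{free space}, and let $\dist_\cT(p,q)$ be the infimum of the lengths of the paths from $p$ to $q$ in $\cF_\cT$. (Allowing only polygonal paths does not affect any of our realizations.) We say that $\cT$ \emph{realizes} a finite metric space $(X,\dist_X)$ \emph{with distortion $1+\eps$} if some map $f\colon X\to\cF_\cT$ satisfies
\[
\dist_X(a,b)\le \dist_\cT(f(a),f(b))\le(1+\eps)\,\dist_X(a,b)\qquad\text{for all }a,b\in X.
\]
The realization is \emph{exact} if $\eps=0$. Throughout, $n=|X|\ge2$, and the \emph{spread} $\Phi$ is the ratio of the largest to the smallest positive distance in $X$.

Kisfaludi-Bak and Theocharous~\cite{KT} proved that $O(n^{17}\Phi^5/\eps^5)$ pairwise disjoint congruent equilateral triangles realize any $X$ with distortion $1+\eps$. To our knowledge this is the best bound so far, even for arbitrary disjoint closed convex obstacles. They left exact realization open, already for metrics whose distances are $1$ and $2$.

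\begin{question}[\cite{KT}]\label{q:exact}
Can pairwise disjoint convex obstacles realize every finite metric space exactly?
\end{question}

Their bound is also unbounded for fixed $n$, which raises a second question.

\begin{question}\label{q:count}
Does a number of obstacles that depends only on $n$ suffice? Can it be polynomial?
\end{question}

We consider the two usual conventions. Either the obstacles are closed, so that they keep a positive distance from each other, or they are open subsets of $\Reals^3$, so that paths may run along their boundaries. Some such convention is needed to make the questions meaningful; see Remark~\ref{rem:model}.

\subsection{Our contribution}

Our main theorem answers both questions.

\begin{theorem}\label{thm:main}
Every $n$-point metric space is realized exactly by $O(n^{13})$ pairwise disjoint open tetrahedra. For every $\eps>0$, it is realized with distortion $1+\eps$ by $O(n^{13})$ pairwise disjoint closed tetrahedra. The implied constants are absolute.
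\end{theorem}

For closed obstacles the distortion cannot always be removed, and we determine when it can. The \emph{betweenness graph} of $x\in X$ has vertex set $X\setminus\{x\}$, and it joins $a$ and $b$ if $\dist_X(a,x)+\dist_X(x,b)=\dist_X(a,b)$.

\begin{theorem}\label{thm:closed}
The following are equivalent for an $n$-point metric space $X$.
\begin{enumerate}
\item[(i)] $X$ is realized exactly by finitely many closed obstacles of arbitrary shape.
\item[(ii)] $X$ is realized exactly by $O(n^{13})$ pairwise disjoint closed tetrahedra and triangles.
\item[(iii)] The betweenness graph of every $x\in X$ is bipartite.
\end{enumerate}
\end{theorem}

Condition (iii) holds whenever all triangle inequalities are strict. It fails for the star with three leaves. So for metrics with distances $1$ and $2$, the answer to Question~\ref{q:exact} is yes for open obstacles and no for closed ones.

The tetrahedra above are not congruent. For the obstacle class of~\cite{KT}, our tools save a factor of $n^{10}$.

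\begin{theorem}\label{thm:congruent}
For $\eps\in(0,1)$, every $n$-point metric space of spread $\Phi$ is realized with distortion $1+\eps$ by $O(n^7\Phi^5/\eps^5)$ pairwise disjoint congruent closed equilateral triangles.
\end{theorem}

Polynomial growth in $n$ is unavoidable, however complicated the individual convex obstacles are.

\begin{theorem}\label{thm:lower}
Fix $\eps\in[0,1)$. If pairwise disjoint convex obstacles, all open or all closed, realize the shortest-path metric of $K_{n/2,n/2}$ with distortion $1+\eps$, then there are $\Omega(n^2)$ of them.
\end{theorem}

We do not determine the optimal exponent, which lies between $2$ and $13$.

\subsection{Related work}

Chew et al.~\cite{Chew} showed that disjoint \emph{fat} convex obstacles change distances by only a constant factor, so thin obstacles are essential here. De Berg, Bose and Theocharous~\cite{BBT} study the effect of fatness on geodesic distances in polygons.

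Our outline, which is to join the points by tubes of the right lengths and to make the tubes hard to leave, comes from~\cite{KT}. Walls made of staggered layers of flat convex pieces were built by Alarc\'on, Globevnik and L\'opez~\cite{AGL} around spheres, by Dumitrescu and T\'oth~\cite{DT} in the plane, and in~\cite{KT} around certain piecewise smooth surfaces. Our Lemma~\ref{lem:wall} applies the same idea to arbitrary compact sets. Our routing of the tubes adapts the thick embeddings of Kolmogorov and Barzdin~\cite{KB} (see also~\cite{GG}) to a grid whose mesh varies. The points are placed on a line in the spirit of Matou\v{s}ek's embedding with distortion $O(n)$~\cite{Mat}.

Related questions have been asked for Riemannian manifolds. Ren~\cite{Ren} studies isometric embeddings of graphs, which are obstructed by the fact that geodesics do not branch. The necessity of condition (iii) in Theorem~\ref{thm:closed} is an obstruction of this kind, and the difficulty with the star was already noted in~\cite{KT}. Liu, Li and Li~\cite{LLL} embed finite metrics into smooth surfaces with distortion $1+\eps$.

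\subsection{Overview of the proof of Theorem~\ref{thm:main}}

\noindent\textbf{Wires.} We draw the complete graph on $X$ in $\Reals^3$, joining each pair by a polygonal \emph{wire} of exactly the required length. The obstacles will avoid this drawing $G$, which gives the upper bounds on the distances. It remains to make every shortest path stay on $G$.

\medskip\noindent\textbf{Funnels.} Around each end of each edge of $G$ we put a hollow cone whose apex is the end vertex. Its side is a labyrinth of long thin tetrahedra. Crossing this side is always worse than walking through the apex. The labyrinth is invariant under scaling, so a fixed number of obstacles works arbitrarily close to the vertex. This is where $\eps$ disappears.

\medskip\noindent\textbf{Walls.} For each relevant distance scale we build one wall around $G$ and the sides of the funnels. The wall reaches into the hollow of each large funnel. A path that follows an edge is thus led deep into the funnel at its end. If it does not pass through the apex, it must return to the rim, and this costs a constant fraction of the length of the edge. These losses outweigh all shortcuts that the wall is too coarse to prevent. Each pair of vertices needs just one wall, whose fineness is polynomial relative to their distance. This is where $\Phi$ disappears.

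\section{Walls around compact sets}\label{sec:wall}

We write $|pq|$ and $\dist(p,A)$ for Euclidean distances, $B(p,r)$ for a closed ball, and $|\gamma|$ for the length of a path. A \emph{plate} is a closed segment in $\Reals^2$ or a closed equilateral triangle in $\Reals^3$.

\begin{lemma}\label{lem:wall}
Let $d\in\{2,3\}$, let $A\subset\Reals^d$ be compact and nonempty, and let $r>0$ and $K\ge1$. Suppose that $M$ balls of radius $r$ cover $Q=\{p: r<\dist(p,A)<2r\}$. Then $Q$ contains $O(MK^{d+1})$ pairwise disjoint congruent plates of diameter at most $r$ such that every path that avoids them and leads from $\{\dist(\cdot,A)\le r\}$ to $\{\dist(\cdot,A)\ge2r\}$ is longer than $Kr$.
\end{lemma}

\begin{proof}
Scale so that $r=20$. Let $\psi$ be the tensor product of cubic B-splines. This is a nonnegative $C^2$ function supported in $[-2,2]^d$ whose integer translates sum to $1$. Let $g(p)$ be the sum of $\psi(p-z)$ over all $z\in\Ints^d$ with $\dist(z,A)\ge30$. Then $g=0$ where $\dist(\cdot,A)\le26$, and $g=1$ where $\dist(\cdot,A)\ge34$. The first and second derivatives of $g$ are bounded by an absolute constant. Hence there is an absolute constant $L$ such that for all $\zeta>0$,
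\begin{equation}\label{eq:taylor}
|g(q)-g(p)-\langle\nabla g(p),q-p\rangle|<L\zeta^2/2\qquad\text{whenever }|pq|\le8\zeta.
\end{equation}

Let $\zeta\le1/8$ be fixed later, and put $t_j=jL\zeta^2$. Color the lattice $\zeta\Ints^d$ with the colors $1,\dots,\chi$, where $\chi=21^d$, so that points of equal color are at least $21\zeta$ apart. Consider an integer $j$ with $0<t_j<1$ and a lattice point $z$ whose color is congruent to $j$ modulo $\chi$. If $B(z,2\zeta)$ meets the level set $\{g=t_j\}$, choose one point $p$ in the intersection. Place a plate with center $p$ and inradius $4\zeta$ in a hyperplane orthogonal to $\nabla g(p)$, which is arbitrary if the gradient vanishes.

This plate lies within $8\zeta\le1$ of $p$, and hence in $Q$. By~\eqref{eq:taylor}, we have $|g-t_j|<L\zeta^2/2$ on it, so plates with different $j$ are disjoint. Plates with the same $j$ are disjoint because each lies within $10\zeta$ of its lattice point. There are $O(M/\zeta^d)$ relevant lattice points. Since $g$ is Lipschitz, each ball $B(z,2\zeta)$ meets $O(1/\zeta)$ of the level sets. So there are $O(M/\zeta^{d+1})$ plates.

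We claim that a path from $\{g=t_j\}$ to $\{g=t_{j+\chi+1}\}$ that avoids the plates is longer than $\zeta$. Otherwise it lies in $B(z,2\zeta)$, where $z$ is a lattice point nearest to its start. Choose $i\in\{j+1,\dots,j+\chi\}$ congruent to the color of $z$. The path meets $\{g=t_i\}$, so a plate was placed for $i$ and $z$, say with center $p$. The path lies in $B(p,4\zeta)$. By~\eqref{eq:taylor}, the function $q\mapsto\langle\nabla g(p),q-p\rangle$ is negative at its start and positive at its end. Thus the path meets the plate, a contradiction.

For small $\zeta$, a path from $\{g=0\}$ to $\{g=1\}$ contains $\Omega(1/\zeta^2)$ non-overlapping subpaths of this kind, so it has length $\Omega(1/\zeta)$. It suffices to take $\zeta=c/K$ for a small absolute constant $c$.
\end{proof}

\section{Realizing metric spaces with open tetrahedra}\label{sec:main}

\subsection{Drawing the metric}

A \emph{drawing} of $X$ is a straight-line graph $G\subset\Reals^3$ of the following kind. It has a \emph{terminal} $f(a)$ for each $a\in X$. Any two terminals $f(a),f(b)$ are joined by a \emph{wire}, a simple polygonal path with nine edges and length exactly $\dist_X(a,b)$. Wires meet only in common terminals. The inner vertices of a wire are its \emph{bends}. By the triangle inequality, the path metric $\dist_G$ agrees with $\dist_X$ on the terminals.

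We call $G$ \emph{$\alpha$-separated} if any two points $p,q\in G$ are joined by a path in $G$ whose intersection with each edge has length at most $|pq|/\alpha$. Properties (a) and (b) of the next lemma are needed only for Theorem~\ref{thm:closed}.

\begin{lemma}\label{lem:drawing}
Let a sign $\sigma(a,b)\in\{-1,1\}$ be given for each ordered pair of distinct points of $X$. Then $X$ has an $\alpha$-separated drawing with $1\ge\alpha=\Omega(1/n)$ in which
\begin{enumerate}
\item[(a)] the angle at every bend lies in $[2\alpha,\pi-2\alpha]$, and
\item[(b)] each terminal $f(a)$ lies on the $x$-axis, and its edges point upwards and lie in one plane parallel to the $y$-axis. The first edge of the wire to $f(b)$ enters the halfspace $\sigma(a,b)y>0$ at an angle of at least $\alpha$ to the plane $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The terminals.} Let $\mu(a,b)\le\dist_X(a,b)$ be the least $s$ such that $a$ and $b$ are connected in $X$ by steps of length at most $s$. This is an ultrametric, so its balls form a laminar family. Order $X$ as $x_1,\dots,x_n$ so that each ball is an interval. Then $\mu(x_i,x_j)=\max_{i\le l<j}\mu(x_l,x_{l+1})$ for $i<j$. For an absolute constant $C$ chosen below, put $h_1=0$, $h_{l+1}=h_l+\mu(x_l,x_{l+1})/(Cn)$, and $f(x_i)=(h_i,0,0)$. We obtain
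\begin{equation}\label{eq:gaps}
\mu(x_i,x_j)/(Cn)\le h_j-h_i\le\mu(x_i,x_j)/C\qquad(i<j).
\end{equation}

\emph{The grid.} Let $H$ be the nondecreasing piecewise linear function on $[2,2n]$ that interpolates the values $H(a)=h_{\lfloor a/2\rfloor}$ at the integers. The point with \emph{column} $a$, \emph{row} $b$ and \emph{level} $k$ is
\[
[a,b,k]=\bigl(H(a)+z_ka/n,\ z_kb/n,\ z_k\bigr),\qquad\text{where }z_k=(1+1/n)^k.
\]
Varying $a$, $b$ or $k$ alone moves this point along a line with direction $(1,0,0)$, $(0,1,0)$ or $(a/n,b/n,1)$, respectively. As $k\to-\infty$, the point $[2i,b,k]$ tends to $f(x_i)$.

\emph{The wires.} For $i<j$ put $\ell=\dist_X(x_i,x_j)$, $b=3j\,\sigma(x_i,x_j)$ and $b'=3i\,\sigma(x_j,x_i)$. At least $n$ even integers $k$ satisfy $\ell/(100C)\le z_k\le\ell/C$. Choose one of them so that pairs with the same smaller index $i$ receive different values. For a real number $k^*\ge k+1$, the wire is
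\begin{align*}
f(x_i)&\to[2i,b,k^*]\to[2i,b+1,k^*]\to[2i,b+1,k]\to[2i+1,b+1,k]\to[2i+1,b'-1,k]\\
&\to[2i+1,b'-1,k+1]\to[2j,b'-1,k+1]\to[2j,b',k+1]\to f(x_j).
\end{align*}
For $k^*=k+1$ its length is $O(z_k)+h_j-h_i$, which is at most $\ell$ if $C$ is large enough. The length is continuous and unbounded in $k^*$, so we can make it exactly $\ell$. Columns and rows are $O(n)$ in absolute value. Hence the angles at the bends are bounded away from $0$ and $\pi$ by an absolute constant, and (a) and (b) hold once $n\alpha$ is a small enough constant.

\emph{Disjointness.} Every point of the wire with integer grid coordinates has one of three mutually exclusive forms, and in each case the point determines the wire.
\begin{itemize}
\item It has even column $2l$ and row $3m$ or $3m+1$. Then $\{i,j\}=\{l,|m|\}$.
\item It has odd column and even level. The column determines $i$, and then the level determines $j$.
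\item It has row $3m-1$ and odd level. Then $i=|m|$, and the level determines $j$.
\end{itemize}
In grid coordinates all edges are axis-parallel, and only $k^*$ may be non-integral. The first three edges lie in the strip $\{2i\}\times[b,b+1]\times\Reals$, whose integer points are reserved for this wire by the first case. Together with an inspection of a single wire, this shows that any two edges without a common bend have $\ell_\infty$-distance at least $1$ in grid coordinates. In particular, $G$ is a drawing.

\emph{Separation.} Let $p,q\in G$ be distinct, let $z=\max(p_z,q_z)$, and let $c$ be a small absolute constant.

Suppose first that $|pq|<cz/n$. Then the levels and the rows of $p$ and $q$ differ by $O(c)$. So do their columns $a_p,a_q$: if $a_p\le a_q$, then the monotonicity of $H$ gives $q_z(a_q-a_p)/n\le q_x-p_x+2|p_z-q_z|\le3|pq|$. Hence $p$ and $q$ lie on one edge, or on two edges with a common bend. The angle bound gives $\dist_G(p,q)=O(|pq|)$.

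Now suppose that $z\le n|pq|/c$. If $p$ lies on an edge at the terminal $f(x_i)$, put $I_p=\{i\}$. Otherwise $p$ lies on a wire $x_ix_j$ of length $O(p_z)$, and we put $I_p=\{i,\dots,j\}$. In both cases $p$ is joined by a path of length $O(z)$ to a terminal with index in $I_p$, and the points with indices in $I_p$ have $\mu$-distances $O(z)$. Define $I_q$ likewise. If the two intervals are disjoint, say $i=\max I_p<l=\min I_q$, then
\[
q_x-p_x\ge h_l-h_i+2(lq_z-ip_z)/n\ge h_l-h_i-2|pq|,
\]
so $\mu(x_i,x_l)=O(n|pq|)$ by~\eqref{eq:gaps}. Whether or not the intervals are disjoint, the two terminals reached from $p$ and $q$ therefore have $\mu$-distance $O(n|pq|)$. They are joined by a chain of wires, each of length $O(n|pq|)$, as required.
\end{proof}

\subsection{Spindles, funnels and walls}

Fix a drawing $G$ from Lemma~\ref{lem:drawing} and put $\beta=\alpha/16$. For an edge $e$ of length $\ell$ with endpoint $w$, we use orthonormal coordinates $(t,\xi)\in\Reals\times\Reals^2$ with origin $w$ and $e=[0,\ell]\times\{0\}$. The \emph{depth} of $p=(t,\xi)$ is $\dep(p)=\min(t,\ell-t)$, and its \emph{projection} is $\bar p=(t,0)$. A vertex has depth $0$ and is its own projection. The \emph{spindle} of $e$ and the \emph{shell} of $e$ at $w$ are
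\[
Y_e=\{0<t<\ell,\ |\xi|\le4\beta\,\dep\},\qquad S_{w,e}=\{0\le t\le\ell/3,\ \beta t\le|\xi|\le2\beta t\}.
\]
Let $A$ be the union of $G$ and all shells. For a scale $\tau>0$ we always write $r=\beta\tau/10$.

\begin{observation}\label{obs:spindle}
\begin{enumerate}
\item[(i)] If $p\in Y_e$, and $q$ is a vertex or lies in another spindle, then $|pq|\ge8\beta\,\dep(p)$. In particular, the spindles are pairwise disjoint and contain no vertices.
\item[(ii)] Every point of $\partial Y_e$ of depth at least $\tau$ has distance more than $2r$ from $A$.
\end{enumerate}
\end{observation}

\begin{proof}
(i) Let $s=\max(\dep(p),\dep(q))$. Every path in $G$ from $\bar p$ to $\bar q$ uses length at least $s$ of some edge. Thus $|\bar p\bar q|\ge16\beta s$, while $|p\bar p|,|q\bar q|\le4\beta s$.

(ii) Let the point have depth $s\ge\tau$. By (i), a point of $A$ within distance $2r$ of it would lie in $Y_e$, where $A$ satisfies $|\xi|\le2\beta\,\dep$. This would give $4\beta s\le2\beta(s+2r)+2r$ and hence $\beta\tau\le2r$, which is false.
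\end{proof}

Apply Lemma~\ref{lem:wall} in the plane to the origin, with radius $1$ and $K=4/\beta$. Enclose the resulting $O(\beta^{-3})$ segments in open triangles whose closures are pairwise disjoint and lie in the annulus $1<|s|<2$. The \emph{funnel} of $e$ at $w$ consists of the open tetrahedra
\[
\{(t,\beta ts):0<t<\ell/3,\ s\in\Delta\}\subset S_{w,e},
\]
one for each of these triangles $\Delta$. A \emph{crossing} of $S_{w,e}$ is a path in $S_{w,e}\cap\{0<t<\ell/3\}$ that joins the two cones $|\xi|=\beta t$ and $|\xi|=2\beta t$.

\begin{lemma}\label{lem:funnel}
A crossing of $S_{w,e}$ from $p$ to $q$ that avoids the funnel is longer than $|pw|+|wq|$.
\end{lemma}

\begin{proof}
Along the crossing, $\xi/(\beta t)$ traverses the planar wall, so $\xi/t$ traces a curve of length more than $4$. The radial projection of the crossing to the unit sphere around $w$ therefore has length more than $4/(1+4\beta^2)>\pi$.

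Develop the crossing into the plane, taking the distance from $w$ as the polar radius and the arc length of the spherical projection as the polar angle. This preserves length. Let $m$ be a point of the crossing at polar angle $\pi$. The part before $m$ avoids the origin, so it is longer than $|pw|+|wm|$. The part after $m$ has length at least $|wq|-|wm|$.
\end{proof}

Next we build the wall for one scale. Its size must not depend on the lengths of the edges, so we omit its parts of large depth.

\begin{lemma}\label{lem:confine}
Let $\lambda\ge1$ and $R=\lambda\tau$. The set $\{r<\dist(\cdot,A)<2r\}$ contains $O(n^7\lambda^6)$ pairwise disjoint plates such that every path of length at most $R$ that starts at a vertex and avoids these plates stays within distance $2r$ of $A$.
\end{lemma}

\begin{proof}
Let $A'$ be the set of points of $A$ of depth at most $3R$. Each of the $O(n^2)$ edges contributes to $\partial A'$ at most two segments, four cones and two flat annuli. These have height $O(R)$ and radius $O(\beta R)$. Since $R/r=10\lambda/\beta$, the $2r$-neighborhood of $\partial A'$ is covered by $O(n^2\lambda^2/\beta)$ balls of radius $r$. Lemma~\ref{lem:wall}, applied to $A'$ with $K=R/r$, gives $O(n^2\lambda^6/\beta^5)=O(n^7\lambda^6)$ plates. Discard those at distance at most $r$ from $A$. The others lie in the required set.

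A discarded plate lies within $2r$ of a point of $A\setminus A'$. By Observation~\ref{obs:spindle}(ii), it thus lies in a spindle $Y_e$, at depth more than $2R$.

Suppose that a path as in the statement reaches distance $2r$ from $A$, and stop it when this first happens. By Observation~\ref{obs:spindle}(ii), the stopped path can enter a spindle only at depth less than $\tau$. Its length is at most $R$, so it does not reach depth $2R$ in any spindle. Hence it avoids the discarded plates as well. It ends at distance at least $2r$ from $A'$, so by Lemma~\ref{lem:wall} it is longer than $R$, a contradiction.
\end{proof}

A path $\gamma$ \emph{follows} an edge of length $\ell$ at scale $\tau$ if, for every $t\in[\tau,\ell-\tau]$, it has a point $(t,\xi)$ with $|\xi|\le2r$. Edges shorter than $2\tau$ are followed trivially.

\begin{lemma}\label{lem:follow}
Let $\gamma$ be a path between vertices $u$ and $v$ that stays within distance $2r$ of $A$. Then $u$ and $v$ are connected in $G$ by edges that $\gamma$ follows at scale $\tau$.
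\end{lemma}

\begin{proof}
On each edge that is not followed, choose a \emph{cut point} $(t,0)$, where $t$ violates the definition. A cut point has depth at least $\tau$, and it is not a nearest point of $A$ to any point of $\gamma$. Remove the cut points from $G$. Let $G_1$ be the component of $u$, let $G_2$ be the union of the other components, and suppose that $v\in G_2$. Let $A_i$ be the closure of $G_i$ together with all shells whose apex is in $G_i$. Then $A_1\cup A_2=A$, and $A_1\cap A_2$ consists of cut points.

By continuity, some $p\in\gamma$ is equally far from $A_1$ and $A_2$. Let $q_i\in A_i$ be nearest to $p$. These are not cut points, so $q_1\notin A_2$ and $q_2\notin A_1$. Also $|q_1q_2|\le4r$.

Suppose that $q_i\notin G$, so that $q_i$ lies in a shell, say at depth $s$. Its distance from its own edge is at least $\beta s$, and its distance from the other shell of that edge is at least $s$. By Observation~\ref{obs:spindle}(i), all points of $A$ outside its shell are therefore at distance at least $\beta s$. So $s\le4r/\beta=0.4\tau$, which gives $\bar q_i\in G_i$ and $|q_i\bar q_i|\le8r$. These two conclusions are trivial if $q_i\in G$.

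Thus $|\bar q_1\bar q_2|\le20r=\alpha\tau/8$, and some path in $G$ from $\bar q_1$ to $\bar q_2$ uses length at most $\tau/8$ of each edge. This path contains a cut point. So it lies inside a single edge, at depth at least $7\tau/8>0.4\tau$. It follows that $q_1$ and $q_2$ both lie on this edge. But a segment has only one point nearest to $p$, a contradiction.
\end{proof}

\subsection{The construction and the proof of Theorem~\ref{thm:main}}

Fix a minimum spanning tree of $X$, and let $W(s)$ be the total length of its edges of length at most $s$. Put
\[
\omega(\tau)=W(216\tau)+432\tau .
\]
The \emph{scale} of two distinct vertices $u,v$ of $G$ is the largest $\tau\in\{2^k:k\in\Ints\}$ with $8\omega(\tau)<\dist_G(u,v)$. Writing $R_\tau=8\omega(2\tau)$, we have
\begin{equation}\label{eq:scale}
8\omega(\tau)<\dist_G(u,v)\le R_\tau .
\end{equation}

For every scale $\tau$ that occurs, take the plates of Lemma~\ref{lem:confine} with $R=R_\tau$. The sets $\{r<\dist(\cdot,A)<2r\}$ for different scales are disjoint from each other and from $A$. We can therefore enclose all these plates in thin open tetrahedra whose closures are pairwise disjoint and miss $A$. Let $\cT$ consist of these tetrahedra and those of all funnels. The members of $\cT$ are pairwise disjoint. They avoid $G$ and the two bounding cones of every shell.

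To count them, note that $R_\tau/\tau=O(1+W(432\tau)/\tau)$. A tree edge of length $\ell$ contributes $\ell/\tau$ to $W(432\tau)/\tau$ when $\tau\ge\ell/432$, and nothing otherwise. Summing geometric series gives $\sum_\tau W(432\tau)/\tau\le864n$. There are $O(n^4)$ pairs of vertices, and hence $O(n^4)$ scales. So the walls contain
\[
\sum_\tau O\bigl(n^7(R_\tau/\tau)^6\bigr)=O\bigl(n^7(n^4+n^6)\bigr)=O(n^{13})
\]
tetrahedra. The funnels contain $O(n^2\beta^{-3})=O(n^5)$ more.

The free space is closed and contains $G$, so shortest paths between vertices exist.

\begin{proposition}\label{prop:geodesic}
Every shortest path in $\cF_\cT$ between two vertices of $G$ is contained in $G$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a shortest path between vertices $u\ne v$. By cutting it into pieces, we may assume that it visits no other vertex. Put $D=\dist_G(u,v)$, so that $|\gamma|\le D$. If $uv$ is an edge, then $\gamma$ is this edge. We assume that $uv$ is not an edge and show that $|\gamma|>D$.

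The path $\gamma$ contains no crossing of a shell. Indeed, by Lemma~\ref{lem:funnel} a crossing could be shortened by two segments through the apex, and these segments lie on the bounding cones and are free.

Let $\tau$ be the scale of $u,v$. By~\eqref{eq:scale} and Lemma~\ref{lem:confine}, the path $\gamma$ stays within $2r$ of $A$. We claim that for every edge $e$ that $\gamma$ follows, say of length $\ell$,
\begin{equation}\label{eq:slack}
\text{the part of $\gamma$ in $Y_e$ has length at least }\tfrac43\ell-4\tau .
\end{equation}
This is trivial if $\ell\le3\tau$, so let $\ell>3\tau$. Since $uv$ is not an edge, $e$ has an endpoint $w\notin\{u,v\}$. We use coordinates with origin $w$.

The path $\gamma$ has a point with $t=\tau$ and $|\xi|\le2r<\beta t$. Walk along $\gamma$ from this point in either direction. The endpoints of $\gamma$ lie outside the solid cone $\{0\le t\le\ell/3,\ |\xi|\le2\beta t\}$, so we reach its boundary. We do not visit $w$ and do not cross the shell, so we first reach the boundary at $t=\ell/3$. The two directions give two subpaths in $Y_e\cap\{t\le\ell/3\}$, each of length at least $\ell/3-\tau$. In addition, $\gamma$ has a point in $Y_e$ for each $t\in(\ell/3,\ell-\tau]$, which accounts for a further length of at least $2\ell/3-\tau$. This proves~\eqref{eq:slack}.

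Call a wire \emph{short} if its length is at most $216\tau$, and \emph{long} otherwise. By Lemma~\ref{lem:follow}, some simple path of followed edges joins $u$ and $v$. Replace each complete short wire on it by the corresponding path in the minimum spanning tree, which also consists of short wires. Then extract a simple path $P$ from $u$ to $v$. Every edge of $P$ on a long wire is followed by $\gamma$. Every short wire used by $P$ belongs to the tree or has $u$ or $v$ as a bend, so these wires have total length at most $\omega(\tau)$.

The path $P$ consists of complete wires and at most two incomplete pieces. The spindles are disjoint, so the bounds~\eqref{eq:slack} add up. A piece of length $L$ of a long wire has at most nine edges, so it contributes at least $\frac43L-36\tau$ to $|\gamma|$. This is at least $\frac76L$ if the piece is a complete wire. Using $|P|\ge D$ and~\eqref{eq:scale}, we conclude that
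\[
|\gamma|\ \ge\ \tfrac76\bigl(|P|-\omega(\tau)\bigr)-72\tau\ \ge\ \tfrac76D-\tfrac43\omega(\tau)\ >\ D. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:geodesic}, we have $\dist_\cT(f(a),f(b))=\dist_G(f(a),f(b))=\dist_X(a,b)$ for all $a,b\in X$. This proves the first statement.

For $k\ge2$, let $\cT_k$ arise by shrinking the closure of each tetrahedron about its centroid by the factor $1-1/k$. These closed tetrahedra are pairwise disjoint and avoid $G$, so $\dist_{\cT_k}(f(a),f(b))\le\dist_X(a,b)$. By the Arzel\`a--Ascoli theorem, paths of bounded length from $f(a)$ to $f(b)$ in $\cF_{\cT_k}$, parametrized with constant speed, have a uniformly convergent subsequence as $k\to\infty$. The limit lies in $\cF_\cT$, and length is lower semicontinuous. Hence $\dist_{\cT_k}(f(a),f(b))\to\dist_X(a,b)$. Taking $k$ large and scaling everything by $1+\eps$ proves the second statement.
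\end{proof}

\begin{remark}\label{rem:model}
If the convex obstacles may be neither open nor closed, the problem degenerates. Put the terminals close together on a line. Draw each wire with one bend, in its own half-plane bounded by this line. The complement of this graph can be partitioned into $O(n^2)$ convex sets, which together are impenetrable. Disjoint open obstacles cannot seal in this way, because their boundaries remain free. In our collection $\cT$, even the closures of the obstacles meet only in the $O(n^2)$ vertices of $G$.
\end{remark}

\section{Realizing metrics with closed obstacles}

\subsection{Exact realizations}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Clearly (ii) implies (i).

\medskip\noindent\emph{(i) implies (iii).} Fix $x\in X$. The free space is open, so some ball $B(f(x),\rho)$ is free and contains no other point of $f(X)$. By compactness, for each $a\ne x$ its boundary has a point $q_a$ with $\dist_\cT(q_a,f(a))\le\dist_X(x,a)-\rho$. If $a$ and $b$ are adjacent in the betweenness graph of $x$, then
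\[
\dist_X(a,b)\le\dist_X(a,x)-\rho+|q_aq_b|+\dist_X(x,b)-\rho=\dist_X(a,b)+|q_aq_b|-2\rho .
\]
Thus $q_a$ and $q_b$ are antipodal, and the graph has no odd cycle.

\medskip\noindent\emph{(iii) implies (ii).} Choose the signs in Lemma~\ref{lem:drawing} so that $\sigma(x,\cdot)$ is a proper $2$-coloring of the betweenness graph of $x$, for every $x$. Let $G$, $\cT$ and $\cT_k$ be as in Section~\ref{sec:main}. We perturb the wires and add one triangle at each bend.

For a small $\delta>0$, put $x^{\pm1}=f(x)\pm(0,\delta,0)$. In the wire from $f(a)$ to $f(b)$, insert the bend $a^{\sigma(a,b)}$ after $f(a)$ and the bend $b^{\sigma(b,a)}$ before $f(b)$. This changes the length by $O(\delta)$. We restore it by moving the fourth original bend a distance $O(\delta)$ along its angle bisector, which is possible by Lemma~\ref{lem:drawing}(a).

At each bend $w$ of a perturbed wire we place a \emph{flap}, the closed triangle with vertices $w+\rho\bm$ and $w\pm\rho\bn$. Here $\bn$ is a unit normal to the two edges at $w$, and $\bm$ is a unit vector that is a positive combination of the directions in which they leave $w$. At the original bends, $\bm$ is the angle bisector. At $x^{\pm1}$, it is the upward unit vector orthogonal to the $y$-axis in the plane of Lemma~\ref{lem:drawing}(b). So all wires through $x^{\pm1}$ share one flap, and it lies in the plane $y=\pm\delta$. There are $O(n^2)$ flaps.

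As $\delta\to0$, each flap converges to a triangle at a vertex of $G$. Its plane makes an angle of at least $\alpha$ with each edge at that vertex, while the shells stay within angle $2\beta<\alpha$ of their edges. Fix $\rho$ so small that the limit triangles at different vertices are disjoint, meet $A$ only in their own vertex, and avoid $\cT$. We can then choose $\delta_k\to0$ so that for $\delta=\delta_k$ the following hold: the flaps are pairwise disjoint, each flap meets the perturbed wires only in its own bend, and the flaps and perturbed wires avoid $\cT_k$. Let $\cT_k'$ be $\cT_k$ together with these flaps.

Pushing each bend slightly in its direction $-\bm$ turns a perturbed wire into a free path. Hence $\dist_{\cT_k'}(f(a),f(b))\le\dist_X(a,b)$. We show that equality holds for all large $k$.

Suppose that for infinitely many $k$ there is a path $\gamma_k$ in $\cF_{\cT'_k}$ from $f(a)$ to $f(b)$ that is shorter than $\dist_X(a,b)$. With constant-speed parametrizations, a subsequence converges uniformly to a path in $\cF_\cT$ of length at most $\dist_X(a,b)$. By Proposition~\ref{prop:geodesic}, the limit traverses a shortest path $P$ of $G$. Let $P_k$ be the concatenation of the corresponding perturbed wires, so that $|P_k|=\dist_X(a,b)$. Every inner terminal $x$ of $P$ lies between the preceding and the following terminal, so these two have different signs at $x$. Thus $P_k$ runs straight through $f(x)$, from one of the points $x^{\pm1}$ to the other.

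Let $w_1,\dots,w_m$ be the bends of $P_k$. Put $w_0=f(a)$ and $w_{m+1}=f(b)$, and let $\theta_i$ be the unit vector from $w_i$ towards $w_{i+1}$. At each bend and each inner terminal, $P$ crosses the plane of the limit triangle transversally. At its ends, it leaves or enters the plane $y=0$ on the side given by the sign. By uniform convergence, for large $k$ the path $\gamma_k$ visits points $q_1,\dots,q_m$ in this order, where $q_i$ lies in the plane of the flap at $w_i$ and $|q_iw_i|\le\rho/2$.

The point $q_i$ is not on the flap, so $q_i=w_i-s\bm+s'\bn$ with $s>0$. The vector $\bn$ is orthogonal to $\theta_{i-1}$ and $\theta_i$, and $\bm$ is a positive combination of $\theta_i$ and $-\theta_{i-1}$. Therefore
\[
\langle q_i-w_i,\theta_{i-1}-\theta_i\rangle=s\langle\bm,\theta_i-\theta_{i-1}\rangle\ge0 .
\]
With $q_0=w_0$ and $q_{m+1}=w_{m+1}$, we obtain
\[
|\gamma_k|\ge\sum_{i=0}^m\langle q_{i+1}-q_i,\theta_i\rangle=|P_k|+\sum_{i=1}^m\langle q_i-w_i,\theta_{i-1}-\theta_i\rangle\ge\dist_X(a,b),
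\]
a contradiction.
\end{proof}

\subsection{Congruent triangles}

\begin{proof}[Proof of Theorem~\ref{thm:congruent}]
Scale $X$ so that its smallest positive distance is $1$. Take a drawing $G$ from Lemma~\ref{lem:drawing}, and put $\tau=\eps/36$, $r=\beta\tau/10$ and $K=\Phi/r=O(n\Phi/\eps)$. The $2r$-neighborhood of $G$ is covered by $O(n^2K)$ balls of radius $r$. Let $\cT$ be the $O(n^2K^5)=O(n^7\Phi^5/\eps^5)$ plates that Lemma~\ref{lem:wall} gives for the set $G$. No funnels are used. Since $G$ is free, $\dist_\cT(f(a),f(b))\le\dist_X(a,b)$.

Conversely, a free path $\gamma$ from $f(a)$ to $f(b)$ of length at most $\Phi$ stays within $2r$ of $G$. By Lemma~\ref{lem:follow}, it follows all edges of some simple chain of wires from $f(a)$ to $f(b)$. A followed edge $e$ of length $\ell$ accounts for length at least $\ell-2\tau$ of $\gamma$ inside $Y_e$. So a wire of length $L\ge1$ accounts for at least $L-18\tau\ge(1-\eps/2)L$, and $|\gamma|\ge(1-\eps/2)\dist_X(a,b)$. Scaling by $1/(1-\eps/2)\le1+\eps$ completes the proof.
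\end{proof}

The open tetrahedra of Theorem~\ref{thm:main} and the triangles of Theorem~\ref{thm:congruent} are given explicitly. They can be computed in time polynomial in the stated bounds on a real RAM with floors, logarithms and roots of polynomials of bounded degree. We claim no running time for the two arguments that use compactness.

\section{A lower bound on the number of obstacles}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $s=(1-\eps)/5$. For each of the $n^2/4$ edges $ab$ of the bipartite graph, choose a free path from $f(a)$ to $f(b)$ of length at most $1+\eps+s$, and mark its midpoint. Two distinct edges have two endpoints at distance $2$, one on each. So the marked points have pairwise geodesic distance at least $2-(1+\eps+s)=4s$. They all lie in a Euclidean ball of radius $5$.

If the obstacles are closed, replace them by small open neighborhoods that are still pairwise disjoint and avoid the chosen paths. This does not decrease any distance. So we may assume that the obstacles are open, and then their boundaries are free.

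The marked points at distance at least $s$ from all obstacles are pairwise at Euclidean distance at least $s$, so there are $O(s^{-3})$ of them. Assign every other marked point $m$ to a nearest obstacle $T$. Let $q\in\partial T$ be nearest to $m$. The segment $mq$ is free and shorter than $s$. Let $q'$ be obtained from $q$ by adding an outer unit normal of $T$ at $q$.

Suppose that two marked points assigned to $T$ give points $q_1',q_2'$ with $|q_1'q_2'|\le s$. The segment $q_1'q_2'$ avoids the closure of $T$. The nearest-point projection onto this closure is $1$-Lipschitz, so it maps the segment to a path in $\partial T$ from $q_1$ to $q_2$ of length at most $s$. The two marked points then have geodesic distance at most $3s$, which is impossible.

Hence the points $q'$ belonging to $T$ are $s$-separated. They lie in a ball of radius $7$, so there are $O(s^{-3})$ of them. We conclude that $n^2=O(s^{-3}(|\cT|+1))$.
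\end{proof}

\section{Conclusion}

We have shown that disjoint open convex obstacles in $\Reals^3$ realize every finite metric exactly, that closed obstacles are limited only by a local parity condition, and that in both cases polynomially many obstacles suffice regardless of the spread.

The main remaining problem is the gap between $\Omega(n^2)$ and $O(n^{13})$. Our walls use equally small plates even where they are nearly straight, so the upper bound is unlikely to be tight. On the other side, does the metric of $K_{n/2,n/2}$ require $n^{2+\Omega(1)}$ obstacles? It would also be interesting to know how the number of \emph{congruent} obstacles must depend on $\Phi$ and $\eps$.

\end{document}
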